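\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\bs}{\beta^\star}
\newcommand{\bt}{\tilde\beta}
\newcommand{\one}{\mathbf{1}}

\title{Sharp oracle inequalities for stationary points\\ when the risk is not convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
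\maketitle

\begin{abstract}
Elsener and van de Geer proved an oracle inequality with leading constant one for all stationary points of a norm-penalized empirical risk. They require a convex population risk, which for bounded losses confines the estimator to a neighborhood of the unknown target. We remove this requirement and determine what must replace it: for smooth risks, such an inequality holds for all weighted $\ell_1$ penalties, in all coordinate systems, exactly when the risk is strongly quasiconvex. For smooth Lipschitz losses of a linear predictor we also remove their empirical process condition and allow any convex or mildly concave penalty. The remainder is a squared distance from the noise to the subdifferential at the oracle, and it has the minimax order for SLOPE. Using the Busemann--Ball theorem, we show that regression with the Welsch loss meets our condition on balls of any radius, for every symmetric log-concave law of the data. For general sub-Gaussian designs the inequality holds for oracles within a fixed distance of the target, and we show that it can fail for more distant ones.
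\end{abstract}

\noindent\textbf{Keywords:} sharp oracle inequality, stationary points, quasiconvexity, robust regression, SLOPE.

\section{Introduction}

\subsection{Background and motivation}
Bounded loss functions protect an estimator against outliers, at the price of a nonconvex objective. An algorithm can then be trusted to find only a stationary point, so statistical guarantees should cover all such points.

Let $R_n$ be a differentiable empirical risk on $\RR^p$ and let $R=\E R_n$. Let $\cC\subseteq\RR^p$ be convex, and let $\pen$ be a locally Lipschitz penalty with Clarke subdifferential $\partial\pen$. A point $\bt\in\cC$ is \emph{stationary} if, for some $\tilde z\in\partial\pen(\bt)$,
\begin{equation}\label{eq:stat}
(\dot R_n(\bt)+\tilde z)^T(\beta-\bt)\ge0\quad\text{for all }\beta\in\cC .
\end{equation}
An oracle inequality compares $\bt$ with a nonrandom vector $\bs\in\cC$, the oracle. It is \emph{sharp} if it reads
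\[
R(\bt)\le R(\bs)+\text{remainder},
\]
where the remainder reflects the complexity of $\bs$ and does not involve the approximation error $R(\bs)-\inf R$.

Elsener and van de Geer \cite[Theorem 2.1]{EvdG} obtain such an inequality under three hypotheses. The penalty is a weakly decomposable norm, the process $\dot R_n-\dot R$ obeys a uniform bound, and the risk satisfies the two point margin condition
\begin{equation}\label{eq:twopoint}
R(\beta_1)-R(\beta_2)-\dot R(\beta_2)^T(\beta_1-\beta_2)\ge G(\tau(\beta_1-\beta_2)),\qquad \beta_1,\beta_2\in\cC,
\end{equation}
for a seminorm $\tau$ and a nonnegative function $G$. Thus the empirical risk may be nonconvex, but the population risk may not.

This is a serious restriction. For the Welsch loss $\rho(u)=1-e^{-u^2/2}$ in a linear model with coefficient $\beta^0$ and standard Gaussian design and noise,
\[
R(\beta)=1-\big(2+\|\beta-\beta^0\|_2^2\big)^{-1/2}.
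\]
This function is strictly concave along rays from $\beta^0$ beyond distance one. Accordingly, the estimators for robust regression and classification in \cite{EvdG} are restricted to a small ball around the unknown $\beta^0$.

We prove the following.
\begin{enumerate}
\item Convexity of $R$ is not needed. Theorem \ref{thm:main} contains the theorem of \cite{EvdG}, with the same constants, and holds under a weaker condition on $R$.
\item The weaker condition cannot be dropped. For smooth risks and quadratic $G$ it amounts to strong quasiconvexity, and this is necessary for the inequality to hold over the family of weighted $\ell_1$ penalties (Theorem \ref{thm:converse}).
\item For smooth Lipschitz losses of a linear predictor, the other two hypotheses can be removed as well (Theorem \ref{thm:random}). There is no $\ell_1$ side constraint, no condition on the sample size and no moment condition on the response.
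\item The weaker condition holds on balls of arbitrary radius in robust regression with log-concave or elliptical data (Section \ref{s:appl}). For sub-Gaussian designs, every stationary point of robust SLOPE then satisfies
\[
R(\bt)\le R(\bs)+C\,\frac{s\log(ep/s)+t}{n},\qquad s=\|\bs\|_0\vee1,
\]
with probability at least $1-3e^{-t}$. If the design is only known to be sub-Gaussian, this holds for oracles within a fixed distance of $\beta^0$ and can fail otherwise.
\end{enumerate}

\subsection{Related literature}
The derivation of sharp inequalities from first-order conditions goes back to \cite{KLT} and is developed in \cite{vdG,EvdG}. Estimation errors of stationary points are bounded in \cite{LW,Loh} under restricted strong convexity of $R_n$ and an $\ell_1$ side constraint. Mei, Bai and Montanari \cite{MBM} treat all stationary points in a Euclidean ball for a nonconvex population risk. Their bounds concern the $\ell_1$ penalty and an exactly sparse target, and they carry a factor $\log(np)$. The first half of the proof of Lemma \ref{lem:spec} follows their analysis of the population risk. Beyhum and Portier \cite{BP} allow an unrestricted domain, but study global minimizers. Chen and Maleki \cite{CM} handle approximate sparsity for iterative thresholding in nonlinear models, without leading constant one.

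For convex losses the remainder is well understood. The rate $s\log(ep/s)/n$ for SLOPE \cite{Bogdan} is proved in \cite{BLT} for least squares and in \cite{ACL} for convex Lipschitz losses. General convex penalties are treated in \cite{BT}, and local solutions of least squares with concave penalties in \cite{FZ}. Oymak and Hassibi \cite{OH} identified the Gaussian distance to the subdifferential as the worst-case risk of proximal denoising. We show that this quantity also controls stationary points of nonconvex problems. Our proof uses offset Rademacher processes, in the spirit of \cite{LRS}, and the contraction argument of \cite{LT}.

Strong quasiconvexity is due to Polyak \cite{Polyak}. Condition \ref{c:margin} below resembles quasar-convexity \cite{HSS}, but it is imposed at an oracle that need not minimize the risk. The geometric input for Section \ref{ss:logconcave} is Ball's extension \cite{Ball} of Busemann's theorem \cite{Busemann}.

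\subsection{Organization of the paper}
Section \ref{s:oracle} introduces the conditions and states the three theorems. Section \ref{s:appl} applies them to robust regression and binary classification, with sorted and concave penalties, and gives the counterexample. Section \ref{s:disc} describes the limits of the results. All proofs are in the appendices. The letters $c,c_0,c_1,c_2$ denote positive absolute constants.

\section{Sharp oracle inequality}\label{s:oracle}
We fix an oracle $\bs\in\cC$, a seminorm $\tau$, and a function $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$. Its convex conjugate is $H(v)=\sup_{u\ge0}\{uv-G(u)\}$.

\subsection{Conditions on the risk}
For $\kappa\ge1$ let
\[
\varphi_\kappa(x)=\min\{x/\kappa,\kappa x\}=\min_{1/\kappa\le y\le\kappa}xy .
\]

\begin{condition}[Relaxed margin condition at $\bs$]\label{c:margin}
For all $\beta\in\cC$,
\[
\varphi_\kappa\big(R(\beta)-R(\bs)\big)+G(\tau(\beta-\bs))\le\dot R(\beta)^T(\beta-\bs).
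\]
If $G(u)=\mu u^2$ with $\mu>0$, we say that the condition holds with constants $(\kappa,\mu)$.
\end{condition}

For $\kappa=1$ this is \eqref{eq:twopoint} at the single point $\beta_1=\bs$. For $\kappa>1$ the risk may have large negative curvature, as the following criterion shows. It rests on the classical device of convexifying by an exponential \cite{Avriel}.

\begin{lemma}\label{lem:second}
Let $R$ be twice continuously differentiable with $\sup_\cC R-\inf_\cC R\le B$. Suppose that, for some $A,\mu_1>0$,
\[
h^T\ddot R(\beta)h+A\big(\dot R(\beta)^Th\big)^2\ge2\mu_1\tau(h)^2\qquad\text{for all }\beta\in\cC,\ h\in\RR^p .
\]
Then Condition \ref{c:margin} holds at every $\bs\in\cC$ with constants $(e^{AB},\mu_1e^{-AB})$.
\end{lemma}

\subsection{Conditions on the regularization term}
The noise is described by an envelope $N:\RR^p\to\RR$, which the penalty has to compensate. An optional function $\Psi\ge0$ measures the estimation error.

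\begin{condition}[Empirical process condition]\label{c:ep}
There are $\gamma_1,\lambda_*\ge0$ such that, for all $\beta=\bs+h\in\cC$,
\[
(\dot R(\beta)-\dot R_n(\beta))^Th\le N(h)+\gamma_1G(\tau(h))+\lambda_* .
\]
\end{condition}

\begin{condition}[Penalty condition]\label{c:pen}
There are $D,a,\gamma_2\ge0$ such that, for all $\beta=\bs+h\in\cC$ and $z\in\partial\pen(\beta)$,
\[
N(h)+\Psi(h)-z^Th\le D\tau(h)+\gamma_2G(\tau(h))+a .
\]
\end{condition}

Two classes of penalties satisfy Condition \ref{c:pen}. The first is that of \cite{EvdG}. A norm $\Omega$ is \emph{weakly decomposable} for $S\subseteq\{1,\dots,p\}$ if there is a norm $\Omega^{S^c}$ with
\[
\Omega(\beta)\ge\underline\Omega(\beta):=\Omega(\beta_S)+\Omega^{S^c}(\beta_{S^c})\quad\text{for all }\beta .
\]
Let $\Gamma_\Omega(\tau,L,S)$ be the smallest $\Gamma$ such that $\Omega(h_S)\le\Gamma\tau(h)$ whenever $\Omega^{S^c}(h_{S^c})\le L\Omega(h_S)$.

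For the second class, let $\tau(h)=\|\Sigma^{1/2}h\|_2$ with $\Sigma$ positive definite. A penalty is \emph{$\nu$-weakly convex} if $\pen+\nu\tau^2/2$ is convex. Convex penalties have $\nu=0$, and SCAD and MCP have $\nu>0$. The directional derivative of such a penalty at the oracle is
\[
\pen'(h)=\max\{z^Th:\ z\in\partial\pen(\bs)\}.
\]

\begin{lemma}\label{lem:pen}
\begin{enumerate}[(i)]
\item Let $\pen=\lambda\Omega$ with $\Omega$ weakly decomposable for $S$. For $0\le\lambda_\varepsilon<\lambda$ and $0\le\delta<1$, put $\underline\lambda=\lambda-\lambda_\varepsilon$, $\overline\lambda=\lambda+\lambda_\varepsilon+\delta\underline\lambda$ and $L=\overline\lambda/((1-\delta)\underline\lambda)$. Then Condition \ref{c:pen} holds with
\[
N=\lambda_\varepsilon\underline\Omega,\quad\Psi=\delta\underline\lambda\,\underline\Omega,\quad D=\overline\lambda\,\Gamma_\Omega(\tau,L,S),\quad a=2\lambda\Omega(\bs_{S^c}),\quad\gamma_2=0 .
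\]
\item Let $\pen$ be $\nu$-weakly convex and $G(u)=\mu u^2$. Then Condition \ref{c:pen} holds with $N=\pen'$, $\Psi=0$, $D=a=0$ and $\gamma_2=\nu/\mu$.
\end{enumerate}
\end{lemma}

\subsection{Effective sparsity}
For a weakly convex penalty, the role of $\overline\lambda\,\Gamma_\Omega$ is played by a quantity that needs no decomposability. Let $\cT=\{x(\beta-\bs):x\ge0,\ \beta\in\cC\}$ be the cone of feasible directions.

\begin{definition}
The \emph{effective sparsity at the noise vector} $x\in\RR^p$ is $\cD^2(x)$, where
\[
\cD(x)=\sup\{x^Th-\pen'(h):\ h\in\cT,\ \tau(h)\le1\}\ge0 .
\]
\end{definition}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dist}
\cD(x)\le\min_{z\in\partial\pen(\bs)}\|\Sigma^{-1/2}(x-z)\|_2 .
\end{equation}
So $\cD(x)$ measures the part of the noise that the subdifferential at the oracle cannot absorb.

\subsection{Main results}
The first result is deterministic.

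\begin{theorem}\label{thm:main}
Suppose that Conditions \ref{c:margin}--\ref{c:pen} hold with $\gamma:=\gamma_1+\gamma_2<1$. Then every stationary point $\bt$ satisfies
\[
\Psi(\bt-\bs)+\varphi_\kappa\big(R(\bt)-R(\bs)\big)\le(1-\gamma)H\Big(\frac{D}{1-\gamma}\Big)+a+\lambda_* .
\]
In particular,
\[
R(\bt)\le R(\bs)+\kappa\Big\{(1-\gamma)H\Big(\frac{D}{1-\gamma}\Big)+a+\lambda_*\Big\}.
\]
\end{theorem}

With $\kappa=1$ and Lemma \ref{lem:pen}(i), the first inequality is exactly the conclusion of \cite[Theorem 2.1]{EvdG}. For $\kappa>1$ the factor $\kappa$ multiplies only the remainder, and the leading constant is still one.

The second result shows that Condition \ref{c:margin} is necessary, even without noise.

\begin{theorem}\label{thm:converse}
Let $\tau=\|\cdot\|_2$. Suppose that $\dot R$ is Lipschitz on $\cC$ and that $R$ is not constant on any segment of positive length in $\cC$. The following statements are equivalent.
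\begin{enumerate}[(a)]
\item There are $(\kappa,\mu)$ with which Condition \ref{c:margin} holds at every $\bs\in\cC$.
\item There is $Q>0$ with the following property. For every $b\in\cC$, every orthonormal basis $(e_j)$ and all weights $\lambda_j>0$, each stationary point $\bt$ of $R(\beta)+\sum_j\lambda_j|e_j^T(\beta-b)|$ on $\cC$ satisfies
\[
R(\bt)\le R(\bs)+Q\sum_{j:\ e_j^T(\bs-b)\neq0}\lambda_j^2\qquad\text{for all }\bs\in\cC .
\]
\item $R$ is strongly quasiconvex: there is $\mu_0>0$ such that, for all $\beta,\beta'\in\cC$,
\[
R(\beta)\ge R(\beta')\ \Longrightarrow\ \dot R(\beta)^T(\beta-\beta')\ge\mu_0\|\beta-\beta'\|_2^2 .
\]
\end{enumerate}
The constants in each statement can be chosen to depend only on those in any other statement and on the Lipschitz constant of $\dot R$.
\end{theorem}

Moving the center $b$ in (b) is the same as translating the risk. In a regression model this corresponds to changing the true coefficient.

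The third result dispenses with Conditions \ref{c:ep} and \ref{c:pen} in the following setting. Primes on $\ell$ denote derivatives in its second argument.

\begin{assumption}\label{a:lin}
The pairs $(X_i,Y_i)$ are i.i.d.\ copies of $(X,Y)$ with $X\in\RR^{1\times p}$, and $R_n(\beta)=n^{-1}\sum_i\ell(Y_i,X_i\beta)$. The matrix $\Sigma=\E X^TX$ is positive definite, and $\tau(h)=\|\Sigma^{1/2}h\|_2$. Moreover:
\begin{enumerate}[(i)]
\item $|\ell'|\le L_1$, and $\ell'(y,\cdot)$ is $L_2$-Lipschitz for every $y$;
\item $\E|Xh|^3\le K^3\tau(h)^3$ for all $h$.
\end{enumerate}
\end{assumption}

If necessary we subtract $\ell(y,0)$ from the loss, so that $R$ is finite. We call the design \emph{sub-Gaussian} if $\E\exp\{(Xh)^2/K^2\}\le2$ whenever $\tau(h)=1$. This implies (ii), since $x^{3/2}\le e^x-1$ for $x\ge0$. Let
\[
\xi=n^{-1/2}\sum_{i=1}^n\tilde\varepsilon_iX_i^T,\qquad\zeta\sim\mathcal N(0,\Sigma),
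\]
where the $\tilde\varepsilon_i$ are independent Rademacher signs, independent of the data.

\begin{theorem}\label{thm:random}
Suppose that Assumption \ref{a:lin} holds, that Condition \ref{c:margin} holds at $\bs$ with constants $(\kappa,\mu)$, and that $\pen$ is $\nu$-weakly convex with $\nu<\mu$. Put
\[
\vartheta=\frac{\mu-\nu}{3},\qquad M=L_1\sqrt{\frac{2(1+\kappa)K^3}{\mu\vartheta}},\qquad\sigma=2(L_1+L_2M).
\]
Let $\mathcal E$ be the supremum of $(R(\bt)-R(\bs))_+$ over all stationary points, with $\sup\emptyset=0$.
\begin{enumerate}[(i)]
\item We have
\[
\E\,\mathcal E\le\frac{\kappa}{4\vartheta}\,\E\,\cD^2\big(\sigma\xi/\sqrt n\big).
\]
\item Suppose that the design is sub-Gaussian, and let $\bar\sigma=c_1K\sigma$ for a suitable absolute constant $c_1$. For every $t>0$, with probability at least $1-3e^{-t}$,
\[
\mathcal E\le\frac{\kappa}{\vartheta}\Big\{2\Big(\E\,\cD\big(\bar\sigma\zeta/\sqrt n\big)\Big)^2+\frac{\bar\sigma^2t}{n}\Big\}.
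\]
\end{enumerate}
\end{theorem}

The proof bounds $\mathcal E$ by a measurable random variable, so we ignore questions of measurability. The penalty does not depend on $t$.

\begin{remark}
The concavity threshold $\mu$ cannot be raised. Let $p=1$, $\tau=|\cdot|$ and $R_n(\beta)=R(\beta)=\mu(\beta-\lambda/(2\mu))^2$. Take the MCP, whose derivative at $u>0$ is $(\lambda-\nu u)_+$. The origin is stationary. At $\bs=\lambda/\nu$ we have $\partial\pen(\bs)=\{0\}$, so the remainder vanishes. But $R(\bs)=(2\mu/\nu-1)^2R(0)<R(0)$ as soon as $\nu>\mu$.
\end{remark}

\section{Applications to specific estimation problems}\label{s:appl}
Throughout this section Assumption \ref{a:lin} holds, $\ell''(y,\cdot)$ exists and is $L_3$-Lipschitz, and $\cC$ is any convex subset of $\{\beta:\tau(\beta)\le r\}$. The radius $r>0$ is arbitrary, and $\cC$ need not be centered at the target. We first verify Condition \ref{c:margin} and then evaluate the remainder.

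\subsection{Robust regression with log-concave data}\label{ss:logconcave}
In this subsection no linear model is assumed.

\begin{assumption}\label{a:lc}
The loss is $\ell(y,u)=\rho(y-u)$, and there are random variables $Y^\circ$ and $\varepsilon$ with the following properties.
\begin{enumerate}[(i)]
\item The law of $(X,Y^\circ)$ is centrally symmetric and log-concave, $\E (Y^\circ)^2\le r^2$, and $\varepsilon$ is independent of $(X,Y^\circ)$.
\item $\E\rho(u+\varepsilon)=\mathrm{const}-e^{-V(u)}$, where $V$ is even and $V''>0$ everywhere.
\item Given $X$, the law of $Y$ is a mixture of the conditional law of $Y^\circ+\varepsilon$, with weight $1-\pi$, and an arbitrary law depending on $X$, with weight $\pi$.
\end{enumerate}
\end{assumption}

By the comparison of moments for log-concave variables, Assumption \ref{a:lin}(ii) then holds with an absolute constant $K$.

The Welsch loss satisfies (ii) with $\varepsilon=0$, so it is covered for every symmetric log-concave law of the data. Tukey's loss $\rho(u)=1-(1-u^2)_+^3$ satisfies (ii) with $\varepsilon\sim\mathcal N(0,v)$ for any $v>0$. Indeed, let $U$ be independent of $\varepsilon$ with density proportional to $(1-u^2)_+^3$. Then
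\[
V''(u)=v^{-1}-v^{-2}\operatorname{Var}(U\mid U+\varepsilon=u),
\]
and the Brascamp--Lieb inequality bounds this variance by $(6+1/v)^{-1}<v$.

\begin{lemma}\label{lem:lc}
There are $\pi_0>0$ and $(\kappa,\mu)$, depending only on $V,r,L_1,L_2$, such that under Assumption \ref{a:lc} with $\pi\le\pi_0$, Condition \ref{c:margin} holds at every $\bs\in\cC$ with constants $(\kappa,\mu)$.
\end{lemma}

The reason is that, for $\pi=0$, the reciprocal of $\E e^{-V(Y^\circ-X\beta)}$ is convex in $\beta$. A perturbation of the loss makes this statement quantitative, with constants that do not depend on the dimension.

\subsection{Robust regression and binary classification with general designs}
We now drop log-concavity and assume that the model is correctly specified. The target need not be sparse.

\begin{assumption}\label{a:spec}
There are $\beta^0$ with $\tau(\beta^0)\le r$ and numbers $m_T>0$ such that, almost surely, for all $u\in\RR$ and $T>0$,
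\[
(u-X\beta^0)\,\E[\ell'(Y,u)\mid X]\ge m_T(u-X\beta^0)^2\,\one\{|u|\le T,\ |X\beta^0|\le T\}.
\]
\end{assumption}

\emph{Robust regression.} Let $Y=X\beta^0+\varepsilon$ with $\varepsilon$ symmetric and independent of $X$, and let $\ell(y,u)=\rho(y-u)$ with $\rho$ even. Then $\E[\ell'(Y,u)\mid X]=\psi(u-X\beta^0)$, where $\psi(v)=\E\rho'(v+\varepsilon)$ is odd. Assumption \ref{a:spec} holds if $\psi>0$ on $(0,\infty)$ and $\psi'(0)>0$. This covers the Tukey, Welsch and Cauchy losses whenever $\varepsilon$ has a density that decreases strictly on $(0,\infty)$, including Cauchy noise.

\emph{Binary classification.} Let $\phi$ be the logistic function, $Y\in\{0,1\}$ with $\PP(Y=1\mid X)=\phi(X\beta^0)$, and $\ell(y,u)=(y-\phi(u))^2$. Then $\E[\ell'(Y,u)\mid X]=2(\phi(u)-\phi(X\beta^0))\phi'(u)$, so Assumption \ref{a:spec} holds with $m_T=2\phi'(T)^2$.

\begin{lemma}\label{lem:spec}
Under Assumption \ref{a:spec} there are $\eta>0$ and $(\kappa,\mu)$, depending only on $(m_T)$, $r,K,L_2,L_3$, such that the following hold.
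\begin{enumerate}[(i)]
\item Condition \ref{c:margin} holds with constants $(\kappa,\mu)$ at every $\bs\in\cC$ with $\tau(\bs-\beta^0)\le\eta$.
\item In robust regression, suppose that $X$ is elliptical, meaning that the law of $Xh$ depends only on $\tau(h)$. Then Condition \ref{c:margin} holds with constants $(\kappa,\mu)$ at every $\bs\in\cC$.
\end{enumerate}
\end{lemma}

In (i) only the oracle is localized. The stationary points range over all of $\cC$.

\subsection{Robust SLOPE and concave penalties}
We call $\bs$ \emph{admissible} if Lemma \ref{lem:lc} or Lemma \ref{lem:spec} applies to it. We normalize the design so that $\Sigma_{jj}\le1$, and write $\Lambda$ for the smallest eigenvalue of $\Sigma$. The constants $C_0,C_1$ below depend only on $\kappa,\mu,K,L_1,L_2$ and, in Corollary \ref{cor:sep}, on $K_1$.

The sorted $\ell_1$ norm is
\[
J(\beta)=\sum_{j=1}^p\omega_j|\beta|_{(j)},\qquad\omega_j=\sqrt{\log(ep/j)},
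\]
where $|\beta|_{(1)}\ge\dots\ge|\beta|_{(p)}$ are the ordered absolute entries of $\beta$.

\begin{corollary}\label{cor:slope}
Let the design be sub-Gaussian and $\pen=\lambda J$ with $\lambda\ge C_0/\sqrt n$. Let $\bs$ be admissible and $s=\|\bs\|_0\vee1$. For every $t>0$, with probability at least $1-3e^{-t}$, all stationary points satisfy
\[
R(\bt)\le R(\bs)+C_1\Big(\frac{\lambda^2s\log(ep/s)}{\Lambda}+\frac tn\Big).
\]
\end{corollary}

For $\lambda\asymp n^{-1/2}$ the remainder has order $s\log(ep/s)/n$. In the Gaussian example of the introduction, the excess risk on $\cC$ is comparable to $\|\beta-\beta^0\|_2^2$. This order is therefore minimax optimal as long as it is bounded \cite{Verzelen,BLT}. The remainder for robust SLOPE in \cite{EvdG} is of order at least $s\log p/n$.

The next corollary covers the Lasso, SCAD and MCP. Its moment assumption holds with an absolute constant $K_1$ for every symmetric log-concave design.

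\begin{corollary}\label{cor:sep}
Suppose that $\E\exp(|Xe_j|/K_1)\le2$ for the standard basis vectors $e_j$, and that $2\le p\le e^n$. Let $\pen(\beta)=\sum_jq(\beta_j)$, where $q$ is even and differentiable away from zero, $q(u)+\Lambda\mu u^2/4$ is convex, and $q'(0+)=\lambda\ge C_0\sqrt{\log p/n}$. For every admissible $\bs$,
\[
\E\,\mathcal E\le\frac{C_1}{\Lambda}\Big(\frac{\|\bs\|_0+1}{n}+\sum_{j:\ \bs_j\ne0}q'(\bs_j)^2\Big).
\]
\end{corollary}

For SCAD and MCP, $q'$ vanishes at large coefficients. Each large coefficient of the oracle therefore costs only $O(1/n)$.

Finally, the restriction on the oracle in Lemma \ref{lem:spec}(i) cannot be removed.

\begin{proposition}\label{prop:counter}
Consider robust regression with the Welsch loss, standard Gaussian noise and $\cC=\{\|\beta\|_2\le3\}$. For all $p>n\ge1$ there are a symmetric sub-Gaussian design, with $\Sigma=I$ and an absolute constant $K$, and vectors $\beta^0,\bs\in\cC$ with $\|\bs\|_0=1$, such that
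\[
R(0)\ge R(\bs)+1/4 .
\]
For every $\lambda>0$, the origin is a strict local minimizer of $R_n+\lambda J$ with probability at least $1-c/(n\lambda^2)$.
\end{proposition}

Take $p=n+1$ and let $\lambda$ be a large multiple of $n^{-1/2}$. Then the remainder in Corollary \ref{cor:slope} tends to zero, while with probability close to one a local minimizer exceeds the risk of the oracle by $1/4$.

\section{Discussion}\label{s:disc}
The property of the risk behind sharp oracle inequalities for stationary points is strong quasiconvexity. Redescending losses have this property on large sets, for a large class of distributions, even though their risks are not convex there.

The results have limits. Theorem \ref{thm:converse} concerns a family of penalties, and a single penalty in fixed coordinates may need less. Theorem \ref{thm:random} requires a bounded derivative of the loss, so corrected linear regression and sparse PCA are covered only by Theorem \ref{thm:main}. With heavy-tailed noise, we cover all oracles only when the design is elliptical or the heavy tails enter as a small contamination. Lastly, the constants in Section \ref{s:appl} do not depend on $n$ or $p$, but they grow quickly with $r$ and we have not optimized them.

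\appendix

\section{Proofs of the lemmas in Section \ref{s:oracle}}
In all appendices we write, for $\beta\in\cC$,
\[
h=\beta-\bs,\qquad\Delta=R(\beta)-R(\bs),\qquad I=\dot R(\beta)^Th .
\]

\begin{proof}[Proof of Lemma \ref{lem:second}]
Fix $\beta$ and let $\kappa=e^{AB}$. The function $F=A^{-1}\exp\{A(R-R(\beta))\}$ has Hessian $e^{A(R-R(\beta))}(\ddot R+A\dot R\dot R^T)$. Hence $v^T\ddot Fv\ge2\mu_1\tau(v)^2/\kappa$ on $\cC$. Since $\dot F(\beta)=\dot R(\beta)$, Taylor's formula gives
\[
F(\beta)-F(\bs)+\mu_1\tau(h)^2/\kappa\le I .
\]
Finally $F(\beta)-F(\bs)=(1-e^{-A\Delta})/A=\Delta e^{-A\theta}$ for some $|\theta|\le B$, and this is at least $\varphi_\kappa(\Delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pen}]
(i) By convexity, $-z^Th\le\lambda\Omega(\bs)-\lambda\Omega(\beta)$. Weak decomposability gives $\Omega^{S^c}(\bs_{S^c})\le\Omega(\bs_{S^c})$ and, with the triangle inequality,
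\[
\Omega(\beta)\ge\Omega(\bs_S)-\Omega(h_S)+\Omega^{S^c}(h_{S^c})-\Omega(\bs_{S^c}).
\]
Also $\Omega(\bs)\le\Omega(\bs_S)+\Omega(\bs_{S^c})$. Therefore
\[
N(h)+\Psi(h)-z^Th\le\overline\lambda\,\Omega(h_S)-(1-\delta)\underline\lambda\,\Omega^{S^c}(h_{S^c})+a .
\]
If the first two terms have a positive sum, then $\Omega^{S^c}(h_{S^c})\le L\Omega(h_S)$, and the first term is at most $D\tau(h)$.

(ii) The subdifferential of $\pen+\nu\tau^2/2$ is monotone. Hence $(z^\star-z)^Th\le\nu\tau(h)^2$ for every $z^\star\in\partial\pen(\bs)$. Maximize over $z^\star$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta=\bt$ in the notation above. Testing \eqref{eq:stat} at $\bs$ gives $\dot R_n(\bt)^Th\le-\tilde z^Th$. By Conditions \ref{c:ep} and \ref{c:pen},
\[
I\le(\dot R(\bt)-\dot R_n(\bt))^Th-\tilde z^Th\le D\tau(h)+\gamma G(\tau(h))+a+\lambda_*-\Psi(h).
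\]
Condition \ref{c:margin} now yields
\[
\Psi(h)+\varphi_\kappa(\Delta)\le D\tau(h)-(1-\gamma)G(\tau(h))+a+\lambda_*\le(1-\gamma)H\Big(\frac D{1-\gamma}\Big)+a+\lambda_* .
\]
The right-hand side is nonnegative, and $\varphi_\kappa(\Delta)=\Delta/\kappa$ for $\Delta\ge0$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
\emph{(a) implies (b).} Let $S=\{j:e_j^T(\bs-b)\ne0\}$. For $z\in\partial\pen(\beta)$,
\[
-z^Th\le\pen(\bs)-\pen(\beta)\le\sum_{j\in S}\lambda_j|e_j^Th|\le D\|h\|_2,\qquad D^2=\sum_{j\in S}\lambda_j^2 .
\]
Theorem \ref{thm:main}, with $R_n=R$ and $N=\Psi=0$, gives (b) with $Q=\kappa/(4\mu)$.

\emph{(b) implies (c).} Let $\beta\ne\beta'$ be points of $\cC$. Choose $b=\beta$, a basis with $e_1=(\beta'-\beta)/\|\beta'-\beta\|_2$, and weights $\lambda_j>|e_j^T\dot R(\beta)|$. Then $\beta$ is stationary, and $\beta'-b$ has one nonzero coordinate. Apply (b) with the oracle $\beta'$ and let $\lambda_1$ decrease to $|e_1^T\dot R(\beta)|$. We obtain
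\[
R(\beta)-R(\beta')\le Q\,(e_1^T\dot R(\beta))^2 .
\]
So if $f:[0,l]\to\RR$ is the restriction of $R$ to a segment of $\cC$, parametrized by arc length, then
\begin{equation}\label{eq:PL}
f(x)-\min f\le Qf'(x)^2,\qquad0\le x\le l .
\end{equation}
This is a Polyak--{\L}ojasiewicz inequality, and we deduce quadratic growth from it as in \cite{KNS}.

The minimizer $x_0$ of $f$ is unique. Otherwise $f$, which is not constant between two minimizers, would have an interior maximum contradicting \eqref{eq:PL}. By \eqref{eq:PL} and continuity, $f'<0$ to the left of $x_0$ and $f'>0$ to its right. On either side, the derivative of $\sqrt{f-f(x_0)}$ has modulus at least $1/(2\sqrt Q)$. Hence $f(x)-f(x_0)\ge(x-x_0)^2/(4Q)$.

If $f(l)\ge f(0)$, it follows that
\[
f(l)-f(x_0)\ge\frac{\max\{x_0,l-x_0\}^2}{4Q}\ge\frac{l^2}{16Q}.
\]
Thus $x_0<l$, and \eqref{eq:PL} gives $f'(l)\ge l/(4Q)$. This is (c) with $\mu_0=1/(4Q)$.

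\emph{(c) implies (a).} Let $L_0$ be the Lipschitz constant of $\dot R$, and put
\[
\theta=\min\Big\{\frac12,\frac{\mu_0}{L_0}\Big\},\quad\alpha=\frac{\mu_0\theta}2,\quad\mu=\frac{\mu_0}2,\quad\kappa=\max\Big\{2+\frac{L_0}{\mu_0},\,1+\frac{L_0+\mu_0}{2\alpha}\Big\}.
\]
Let $l=\|h\|_2>0$ and $f(x)=R(\bs+xh/l)$. Then $I=lf'(l)$ and $\Delta\le I+L_0l^2/2$. There are three cases.

If $\Delta\ge0$, then $I\ge\mu_0l^2$ by (c). Hence $\Delta\le(1+L_0/(2\mu_0))I\le\kappa I/2$, and $\Delta/\kappa+\mu l^2\le I$.

If $\Delta\le-\alpha l^2$, then $I\ge\kappa\Delta+\{(\kappa-1)\alpha-L_0/2\}l^2\ge\kappa\Delta+\mu l^2$.

If $-\alpha l^2<\Delta<0$, then (c) gives $f'(0)\le-\mu_0l$. Therefore
\[
f(\theta l)\le f(0)-\mu_0\theta l^2+L_0\theta^2l^2/2\le f(0)-\alpha l^2<f(l).
\]
Applying (c) on $[\theta l,l]$ gives $f'(l)\ge\mu_0(1-\theta)l$. So $I\ge\mu l^2\ge\kappa\Delta+\mu l^2$.
\end{proof}

For Theorem \ref{thm:random}(ii) we use the tail form of Talagrand's comparison inequality; see \cite[Section 4]{LMPV} or \cite[Section 8.6]{Vershynin}. If the design is sub-Gaussian, then $\|\xi^Th\|_{\psi_2}\le cK\tau(h)$ for all $h$. The comparison inequality then states that, for every bounded set $U\ni0$ and every $u>0$, with probability at least $1-2e^{-u^2}$,
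\begin{equation}\label{eq:tal}
\sup_{h\in U}\xi^Th\le c_0K\Big(\E\sup_{h\in U}\zeta^Th+u\sup_{h\in U}\tau(h)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:random}]
\emph{Step 1: a Lipschitz minorant.} Both $|\Delta|$ and $|I|$ are at most $L_1\tau(h)$. Condition \ref{c:margin} therefore implies
\begin{equation}\label{eq:radius}
\tau(h)\le(1+\kappa)L_1/\mu\qquad\text{for all }\beta\in\cC .
\end{equation}
Let $[u]_M$ be the projection of $u$ onto $[-M,M]$, and define
\[
g_i(u)=u\,\ell'(Y_i,X_i\bs+u),\qquad f_i(u)=[u]_M\,\ell'(Y_i,X_i\bs+u)-L_1(|u|-M)_+ .
\]
Then $\dot R_n(\beta)^Th=n^{-1}\sum_ig_i(X_ih)$. The function $f_i$ vanishes at zero and is Lipschitz with constant $L_1+L_2M=\sigma/2$, as one checks separately on $[-M,M]$ and outside it. Moreover
\[
0\le g_i(u)-f_i(u)\le2L_1(|u|-M)_+\le2L_1|u|^3/M^2 .
\]
By Assumption \ref{a:lin}(ii), \eqref{eq:radius} and the choice of $M$, we get $\E(g_i-f_i)(X_ih)\le\vartheta\tau(h)^2$.

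Put $O(h)=\pen'(h)+\vartheta\tau(h)^2$ and
\[
Z=\sup_{h\in\cT}\Big\{\frac1n\sum_{i=1}^n\big(\E f_i(X_ih)-f_i(X_ih)\big)-O(h)\Big\}\in[0,\infty).
\]
We have shown that, for all $\beta\in\cC$,
\[
(\dot R(\beta)-\dot R_n(\beta))^Th\le\pen'(h)+2\vartheta\tau(h)^2+Z .
\]
This is Condition \ref{c:ep} with $N=\pen'$, $\gamma_1=2\vartheta/\mu$ and $\lambda_*=Z$. By Lemma \ref{lem:pen}(ii), Theorem \ref{thm:main} applies with $\gamma=1-\vartheta/\mu$ and $D=a=0$. Hence
\begin{equation}\label{eq:EZ}
\mathcal E\le\kappa Z .
\end{equation}

\emph{Step 2: symmetrization and contraction with an offset.} Let $F$ be convex and nondecreasing on $\RR$, and let $(X_i',f_i')$ be an independent copy of $(X_i,f_i)$. By Jensen's inequality and symmetry,
\begin{align*}
\E F(Z)&\le\E F\Big(\sup_{h\in\cT}\Big\{\frac1n\sum_i\tilde\varepsilon_i\big(f_i'(X_i'h)-f_i(X_ih)\big)-O(h)\Big\}\Big)\\
&\le\E F\Big(\sup_{h\in\cT}\Big\{\frac2n\sum_i\tilde\varepsilon_if_i(X_ih)-O(h)\Big\}\Big).
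\end{align*}
For the second line, bound the supremum by the average of two suprema that have the same law, and use the convexity of $F$.

Next we recall the basic step of \cite[Theorem 4.12]{LT}. Let $f$ be $1$-Lipschitz with $f(0)=0$, let $U\subseteq\RR^2$, and suppose that $m_\pm=\sup_{x\in U}(x_1\pm x_2)$ are finite. For $x,y\in U$ put $a_+=x_1+f(x_2)$ and $a_-=y_1-f(y_2)$. Then
\[
\max\{a_+,a_-\}\le\max\{m_+,m_-\},\qquad a_++a_-\le x_1+y_1+|x_2-y_2|\le m_++m_- .
\]
Since $F$ is convex and nondecreasing, $F(a_+)+F(a_-)\le F(m_+)+F(m_-)$. Taking suprema over $x$ and $y$ gives, for a Rademacher sign $\tilde\varepsilon$,
\[
\E F\big(\sup_U\{x_1+\tilde\varepsilon f(x_2)\}\big)\le\E F\big(\sup_U\{x_1+\tilde\varepsilon x_2\}\big).
\]
Apply this to each $i$ in turn, conditionally on the data and the other signs, with the offset included in $x_1$. This replaces $f_i(u)$ by $\sigma u/2$. Since $\cT$ is a cone and $\pen'$ is positively homogeneous,
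\begin{equation}\label{eq:order}
\E F(Z)\le\E F\Big(\sup_{h\in\cT}\Big\{\frac{\sigma\xi^Th}{\sqrt n}-O(h)\Big\}\Big)=\E F\Big(\frac{\cD^2(\sigma\xi/\sqrt n)}{4\vartheta}\Big).
\end{equation}
The choice $F(z)=z$ and \eqref{eq:EZ} prove (i).

\emph{Step 3: comparison with Gaussian noise.} Let $c_1=3c_0$, $b=\bar\sigma/\sqrt n$ and $d=\E\cD(b\zeta)$. For $h\in\cT$,
\begin{equation}\label{eq:gauss}
b\zeta^Th\le\pen'(h)+\cD(b\zeta)\tau(h).
\end{equation}
Taking expectations gives $\pen'(h)\ge-d\tau(h)$. Fix $u>0$ and define
\[
k(h)=\pen'(h)+(2d+bu)\tau(h)\ge(d+bu)\tau(h),\qquad U=\{h\in\cT:k(h)\le1\}.
\]
On $U$ we have $\tau(h)\le1/(d+bu)$ and $\pen'(h)\le1$. By \eqref{eq:gauss}, $\E\sup_Ub\zeta^Th\le2$. So \eqref{eq:tal} shows that, with probability at least $1-2e^{-u^2}$,
\[
\sup_{h\in U}\xi^Th\le3c_0K/b=\sqrt n/\sigma .
\]
By homogeneity, on this event $\sigma\xi^Th/\sqrt n\le k(h)$ for all $h\in\cT$. That is, $\cD(\sigma\xi/\sqrt n)\le2d+bu$.

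The variable $W=(\cD(\sigma\xi/\sqrt n)-2d)_+/b$ thus satisfies $\PP(W>u)\le2e^{-u^2}$, and so $\E e^{W^2/2}\le3$. Also $\cD^2(\sigma\xi/\sqrt n)\le8d^2+2b^2W^2$. Taking $F(z)=\exp\{(\vartheta z-2d^2)/b^2\}$ in \eqref{eq:order} gives $\E F(Z)\le3$. By Markov's inequality, $\vartheta Z\le2d^2+b^2t$ with probability at least $1-3e^{-t}$. Together with \eqref{eq:EZ}, this proves (ii).
\end{proof}

\section{Proofs of the results in Section \ref{s:appl}}
We use the following consequence of H\"older's inequality. For every event $E$ and every $v\in\RR^p$,
\begin{equation}\label{eq:holder}
\E[(Xv)^2\one_E]\le K^2\tau(v)^2\,\PP(E)^{1/3}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:lc}}
We need Ball's theorem \cite{Ball} in the plane. If $g$ is an even log-concave function on $\RR^2$ with $0<\int g<\infty$, then
\[
v\mapsto\Big(\int_0^\infty g(xv)\,dx\Big)^{-1},\qquad v\neq0,
\]
extends to a norm on $\RR^2$.

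Fix $\beta\in\cC$ and $v$ with $\tau(v)=1$. Put $A=Y^\circ-X\beta$ and $B=-Xv$. The pair $(A,B)$ is symmetric and log-concave, with $\E A^2\le4r^2$ and $\E B^2=1$. For a function $k$ let $\Phi_k(\theta)=\E k(A+\theta B)$.

\emph{Step 1: reciprocal convexity.} Let $k$ be positive, even, log-concave and integrable, with bounded continuous first and second derivatives. We claim that $1/\Phi_k$ is convex.

Suppose first that $(A,B)$ has a density $f$, and define
\[
g(x,y)=\int f(a,x)\,k(a+y)\,da .
\]
This function is even and integrable. It is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Prekopa}. Moreover
\[
\Phi_k(\theta)=\int_{\RR} g(x,\theta x)\,dx=2\int_0^\infty g\big(x(1,\theta)\big)\,dx .
\]
By Ball's theorem, $1/\Phi_k(\theta)$ is a norm of the vector $(1,\theta)$, and so it is convex in $\theta$. If $(A,B)$ has no density, add an independent centered Gaussian vector and let its covariance tend to zero. Convexity passes to the pointwise limit.

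Differentiating twice gives
\begin{equation}\label{eq:bus}
\Phi_k\Phi_k''\le2(\Phi_k')^2 .
\end{equation}

\emph{Step 2: a strict inequality.} Let $w=e^{-V}$. It has the properties required in Step 1, with $|w'|\le L_1$ and $|w''|\le L_2$. We apply \eqref{eq:bus} to a perturbation of $w$.

Fix an even, nonnegative, compactly supported $C^2$ function $\chi_0$ that equals $u^2/2$ on $[-1,1]$, and let $c_2$ bound $|\chi_0'|$ and $|\chi_0''|$. Put $\chi(u)=T^2\chi_0(u/T)$. By \eqref{eq:holder} and Chebyshev's inequality, we can choose $T$ depending only on $r$ such that
\[
\E[\chi''(A)B^2]\ge1-(1+c_2)\,\E[B^2\one\{|A|>T\}]\ge1/2 .
\]
Also $|\E[\chi'(A)B]|\le c_2T$.

Let $k=w+\delta\chi$, so that $\log k=-V+\log(1+\delta\chi e^V)$. The second term has compact support and a second derivative of order $\delta$. On that support $V''$ is bounded away from zero. Hence $k$ is log-concave for all sufficiently small $\delta>0$, with a threshold depending only on $V$ and $r$. Put $m=\frac34w(4r)$ and fix such a $\delta$ with $\delta\le m/(16c_2^2T^2)$.

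Since $\PP(|A|\le4r)\ge3/4$, we have $\Phi_k(0)\ge\Phi_w(0)\ge m$. At $\theta=0$, inequality \eqref{eq:bus} gives
\[
\Phi_w''+\frac\delta2\le\Phi_k''\le\frac2m(\Phi_k')^2\le\frac4m(\Phi_w')^2+\frac{4\delta^2c_2^2T^2}{m}\le\frac4m(\Phi_w')^2+\frac\delta4 .
\]

\emph{Step 3: contamination.} Write $R=(1-\pi)R_0+\pi R_1$, where $R_0$ is the risk for the response $Y^\circ+\varepsilon$. Let primes denote derivatives at $\beta$ in the direction $v$. Since $R_0(\beta+\theta v)=\mathrm{const}-\Phi_w(\theta)$, Step 2 says that
\[
R_0''+\frac4m(R_0')^2\ge\frac\delta4 .
\]
We have $|R_1'|\le L_1$ and $|R_1''|\le L_2$. For $\pi\le1/2$,
\[
(1-\pi)(R_0')^2=\frac{(R'-\pi R_1')^2}{1-\pi}\le4(R')^2+4\pi^2L_1^2 .
\]
Consequently
\[
R''+\frac{16}m(R')^2\ge\frac\delta8-\pi L_2-\frac{16\pi^2L_1^2}{m}\ge\frac\delta{16}
\]
for $\pi\le\pi_0$, if $\pi_0$ is small enough. The oscillation of $R$ on $\cC$ is at most $2rL_1$. Lemma \ref{lem:second} completes the proof. \qed

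\subsection{Proof of Lemma \ref{lem:spec}}
Write $h_0=\beta-\beta^0$. Let $T^2=40K^6r^2$ and $\mu_0=m_T/2$. If $\tau(\beta)\le2r$, the event $\{|X\beta|>T\}\cup\{|X\beta^0|>T\}$ has probability at most $5r^2/T^2$. Assumption \ref{a:spec} and \eqref{eq:holder} then give
\begin{equation}\label{eq:onepoint}
\dot R(\beta)^Th_0\ge\mu_0\tau(h_0)^2 .
\end{equation}
Letting $\beta$ tend to $\beta^0$ from all directions shows that $\dot R(\beta^0)=0$ and $\ddot R(\beta^0)\succeq\mu_0\Sigma$.

Since $|\ell''|\le L_2$, we have $\mu_0\le L_2$ and
\begin{equation}\label{eq:smooth}
|\dot R(\beta)^Tv|\le L_2\tau(h_0)\tau(v),\qquad\Delta\le I+L_2\tau(h)^2/2 .
\end{equation}
By H\"older's inequality, $|v^T(\ddot R(\beta)-\ddot R(\beta^0))v|\le L_3K^3\tau(h_0)\tau(v)^2$. So $\ddot R(\beta)\succeq\mu_0\Sigma/2$ whenever $\tau(h_0)\le\eta_0:=\mu_0/(2L_3K^3)$.

(i) Let $\eta=\mu_0\eta_0/(2L_2)\le\eta_0/2$ and suppose that $\tau(\bs-\beta^0)\le\eta$. If $\tau(h_0)\le\eta_0$, local convexity gives $\Delta+\mu_0\tau(h)^2/4\le I$.

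If $\tau(h_0)>\eta_0$, then $\tau(h)\le\frac32\tau(h_0)$. By \eqref{eq:onepoint} and \eqref{eq:smooth},
\[
I\ge\mu_0\tau(h_0)^2-L_2\eta\,\tau(h_0)\ge\frac{\mu_0}2\tau(h_0)^2\ge\frac{2\mu_0}9\tau(h)^2 .
\]
With $\kappa=2+9L_2/(2\mu_0)$, the second bound in \eqref{eq:smooth} gives $\Delta\le\kappa I/2$. Thus $\Delta/\kappa+\mu_0\tau(h)^2/9\le I$. Since $\varphi_\kappa(\Delta)\le\min\{\Delta,\Delta/\kappa\}$, Condition \ref{c:margin} holds in both cases with constants $(\kappa,\mu_0/9)$.

(ii) Here $R(\beta)=F(q(\beta))$ with $q(\beta)=\tau(h_0)^2$, for a function $F$ that is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$. We have $\dot R(\beta)^Th_0=2qF'(q)$. By \eqref{eq:onepoint} and \eqref{eq:smooth}, $F'$ lies in $[\mu_0/2,L_2/2]$ at all positive values that $q$ takes on $\cC$. These values form an interval, so
\[
\Delta=a_1\big(q(\beta)-q(\bs)\big),\qquad I=2a_2\,h_0^T\Sigma h=a_2\big(q(\beta)-q(\bs)+\tau(h)^2\big)
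\]
for some $a_1,a_2\in[\mu_0/2,L_2/2]$. (If $\beta=\beta^0$, any $a_2$ will do.) Hence
\[
I=\frac{a_2}{a_1}\Delta+a_2\tau(h)^2\ge\varphi_{L_2/\mu_0}(\Delta)+\frac{\mu_0}2\tau(h)^2 .
\]
This implies Condition \ref{c:margin} with the constants of part (i). \qed

\subsection{Proofs of the corollaries and of Proposition \ref{prop:counter}}
Let $J_*$ be the dual norm of $J$. The following bound uses an argument from \cite{BLT} and needs no independence.

\begin{lemma}\label{lem:dual}
If a random vector $x$ satisfies $\E\exp(x_j^2/\alpha^2)\le2$ for all $j$, then $\E J_*(x)^2\le2\alpha^2$.
\end{lemma}

\begin{proof}
Let $W=p^{-1}\sum_j\exp(x_j^2/\alpha^2)\ge1$. Then $j\exp(|x|_{(j)}^2/\alpha^2)\le pW$, and so
\[
|x|_{(j)}^2\le\alpha^2\big(\log(p/j)+\log W\big)\le\alpha^2W\omega_j^2 .
\]
Hence $J_*(x)^2\le\max_j|x|_{(j)}^2/\omega_j^2\le\alpha^2W$, and $\E W\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slope}]
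We apply Theorem \ref{thm:random}(ii) with $\nu=0$. Put $C_0=8\bar\sigma$ and $b=\bar\sigma/\sqrt n$, so that $b\le\lambda/8$.

Lemma \ref{lem:dual} with $\alpha^2=8/3$ gives $\PP(J_*(\zeta)\le4)\ge2/3$. The variable
\[
W=\sup_{\tau(h)\le1}\{\zeta^Th-4J(h)\}\ge0
\]
therefore vanishes with probability at least $2/3$. It is a $1$-Lipschitz function of the standard Gaussian vector $\Sigma^{-1/2}\zeta$, so its variance is at most one. Hence $\frac23(\E W)^2\le1$, and $\E W\le2$.

Let $S$ be a set of size $s$ that contains the support of $\bs$. Define
\[
J_1=\sum_{j\le s}\omega_j|h|_{(j)},\qquad J_2=\sum_{j\le p-s}\omega_{s+j}|h_{S^c}|_{(j)} .
\]
Then $J(h)\le J_1+J_2$. The norm $J$ is a maximum over assignments of the weights to the coordinates. Assign the first $s$ weights to $S$, in decreasing order of $|\bs_j|$, and the rest to $S^c$, in decreasing order of $|h_j|$. This gives $J(\bs+h)-J(\bs)\ge J_2-J_1$, and by homogeneity $\pen'(h)\ge\lambda(J_2-J_1)$.

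Since $\sum_{j\le s}\omega_j^2\le s\log(e^2p/s)\le2s\log(ep/s)$, we obtain for $\tau(h)\le1$
\[
b\zeta^Th-\pen'(h)\le bW+\frac\lambda2J(h)-\pen'(h)\le bW+\frac{3\lambda}2J_1\le bW+3\lambda\sqrt{\frac{s\log(ep/s)}\Lambda}.
\]
As $\Lambda\le1$, it follows that $\E\cD(b\zeta)\le4\lambda\sqrt{s\log(ep/s)/\Lambda}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
The penalty is $(\mu/2)$-weakly convex, and $\partial q(0)=[-\lambda,\lambda]$. Let $S$ be the support of $\bs$. By \eqref{eq:dist}, and because $\E\xi_j=0$ and $\E\xi_j^2\le1$,
\[
\Lambda\,\E\cD^2\Big(\frac{\sigma\xi}{\sqrt n}\Big)\le\sum_{j\in S}\Big(\frac{\sigma^2}n+q'(\bs_j)^2\Big)+\frac{\sigma^2}n\sum_{j\notin S}\E\Big(|\xi_j|-\frac{\lambda\sqrt n}\sigma\Big)_+^2 .
\]
Bernstein's inequality gives
\[
\PP(|\xi_j|>K_1x)\le2\exp\big(-c\min\{x^2,x\sqrt n\}\big).
\]
For $x\ge\sqrt{\log p}$ this is at most $2\exp(-cx\sqrt{\log p})$, since $\log p\le n$. Take $C_0=\sigma K_1\max\{1,1/c\}$. Integrating the tail shows that each expectation in the last sum is at most $4K_1^2/(c^2p\log p)$. The claim now follows from Theorem \ref{thm:random}(i).
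\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $e_1$ be the first standard basis vector and $v=(0,1,\dots,1)^T/\sqrt{p-1}$. Put
\[
X^T=u_1e_1+u_2v+g,\qquad\beta^0=3v,\qquad\bs=3e_1 .
\]
Here $u_1,u_2$ are Rademacher signs, $g$ is standard Gaussian on the orthogonal complement of $e_1$ and $v$, and the three are independent. Then $\Sigma=I$ and $\E e^{Xh}\le e^{\|h\|_2^2/2}$, so the design is sub-Gaussian with an absolute constant.

For standard Gaussian $\varepsilon$ we have $\E\rho(u+\varepsilon)=1-e^{-u^2/4}/\sqrt2$. Since $X\beta^0=3u_2$ and $X(\beta^0-\bs)=3(u_2-u_1)$,
\[
R(0)-R(\bs)=\frac{1+e^{-9}}{2\sqrt2}-\frac{e^{-9/4}}{\sqrt2}>\frac14 .
\]

The response $Y=3u_2+\varepsilon$ is independent of $(u_1,g)$. Therefore $\dot R(0)=-\E[\rho'(Y)u_2]\,v$. As $|\rho'|\le1$ and $p>n$, the coordinates of $\sqrt n\,\dot R(0)$ are at most one in absolute value. Each coordinate of $\sqrt n(\dot R_n(0)-\dot R(0))$ is a normalized sum of independent centered variables whose sub-Gaussian norms are bounded by an absolute constant. So Lemma \ref{lem:dual} applies to $\sqrt n\,\dot R_n(0)$ with an absolute constant $\alpha$. By Markov's inequality, $J_*(\dot R_n(0))<\lambda$ with probability at least $1-c/(n\lambda^2)$. On this event,
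\[
R_n(h)+\lambda J(h)-R_n(0)\ge\big(\lambda-J_*(\dot R_n(0))\big)J(h)-o(\|h\|_2),
\]
which is positive for all small $h\ne0$.
\end{proof}

\end{document}
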